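\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage[margin=10mm]{caption}
\usepackage{amssymb, amsmath, amsthm, lmodern, microtype, tikz, hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fA}{{\mathfrak A}}

\title{A short proof that free fermions with non-zero Chern number are in a non-trivial phase}
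\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sopenko proved that a two-dimensional free fermionic state whose Chern number $\nu$ is not divisible by $48$ cannot be disentangled, even when arbitrary interactions are allowed. We give a short direct proof, which applies to every $\nu \neq 0$. It needs no index for interacting states and no classification of one-dimensional phases. We compute the commutator of two explicit twist operators on $N$ copies of the system in two ways. The new ingredient is a choice of these operators for which the monotonicity of $\Tr \rho^N$ fixes the charge of a twist defect.
\end{abstract}

\section{Introduction}

Gapped ground states of free fermions in two dimensions carry an integer invariant, the Chern number $\nu$ \cite{kitaev2006, kitaev2009}. It is defined in terms of the one-particle Hilbert space. Without a conserved charge, it is therefore not obvious that $\nu$ still prevents a state from being disentangled once interactions are permitted.

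Sopenko \cite{sopenko2024} proved that it does if $\nu$ is not a multiple of $48$. His proof constructs three indices for general invertible states, two from the fermionic parity and one from cyclic permutations of several copies of the system. They are defined through string operators, whose existence is deduced from the classification of one-dimensional phases \cite{ogata, bourneogata}. Each index is shown to be independent of the choices made and is then evaluated on free fermions.

For bosonic systems, the permutation index was later refined using reflection positivity \cite{sopenko2025}. For lattices with infinite-dimensional sites, the phases associated with the chiral Majorana and $E_8$ nets were shown to be non-trivial in \cite{jst}, which also announces a result for holomorphic nets with any non-zero central charge. Another line of work extracts the chiral central charge from entanglement \cite{kim, sheffer, zang}. The best studied of these quantities, the modular commutator, is an invariant only under additional assumptions on the states \cite{gasslevin, yang}.

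In this note, we prove Sopenko's theorem directly, with his definition of a phase and with no assumption on the decay of correlations. The argument makes no distinction between residues of $\nu$, and it gives more: {\it an invertible quasi-free state with $\nu \neq 0$ is in a non-trivial phase} (Theorem \ref{thm:main}), and {\it such states with different $\nu$ are in different phases} (Corollary \ref{cor:distinct}). We are not aware of an earlier proof for non-zero multiples of $48$. Besides textbook operator theory, we only use the classical facts about Fock representations stated in Section \ref{ssec:quasifree}. We do not reconstruct the indices of \cite{sopenko2024} for general interacting states, since the proof has no need for them.

\subsection{Main idea}

Take an odd number $N$ of copies of the system. A twist operator permutes the copies cyclically inside a cone, does nothing outside, and interpolates between the two near the boundary half-lines. For free fermions, it can be chosen to be the exponential of a quadratic Hamiltonian. Let $W$, $W'$ be such operators for two nested cones that share one boundary half-line. The usual formula for the Schwinger term gives
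\beq \label{eq:phase}
W W' = e^{2 \pi i \frac{\nu}{48} (N - 1/N)} \, W' W .
\eeq

Suppose the state is in the trivial phase. Then its Hilbert space splits into three tensor factors, one for each boundary half-line, and
\[
W = W_0 \otimes W_1 \otimes 1, \qquad W' = W_0 \otimes \Sigma \otimes W'_2 ,
\]
where $\Sigma$ permutes the copies of the middle factor. Up to fermionic signs, the phase in Eq.~(\ref{eq:phase}) is therefore the $\ZZ/N$-charge of $W_1$. If this charge is trivial for all $N$, then $\nu = 0$.

An operator that is charged or odd has zero expectation value in an invariant state. So it is enough to find $\rho$ that is a product over the three factors and satisfies $\Tr(\rho^{\otimes N} W) \neq 0$. We choose the interpolation so that, for finitely many modes, $W$ is a multiple of the cyclic permutation with independent noise applied to each copy. Then $\Tr(\rho^{\otimes N} W)$ is proportional to $\Tr \tilde{\rho}^N$, where $\tilde{\rho}$ is the noisy version of $\rho$, and its modulus increases with $\rho$. It is non-zero near the vacuum, and hence also for a product of three large finite-rank projections.

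\begin{remark}
The use of twist defects, the phase in Eq.~(\ref{eq:phase}) and the operators $\tilde{\Pi}$ of Lemma \ref{lma:smoothing} come from \cite{sopenko2024}. The idea that a positivity property should fix the charge of a twist defect is from \cite{sopenko2025}, where it is realized differently. Writing $\Tr \rho^N$ as the expectation value of a permutation and diagonalizing that permutation is the replica method, see e.g.\ \cite{cfh}. The noise is a standard Gaussian channel \cite{carlenlieb, bravyi}. Lemma \ref{lma:chern} adapts an argument of Kitaev \cite[Appendix C]{kitaev2006}, and the rotation in Corollary \ref{cor:distinct} is the usual way to invert a free phase \cite{kitaev2009}.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:generalities} fixes the setting and draws two consequences from the definition of a phase. Section \ref{sec:twist} introduces the twist operators and proves that their expectation values do not vanish. Section \ref{sec:free} relates their commutator to the Chern number and proves the theorem.

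\section{Generalities} \label{sec:generalities}

\subsection{Spin systems}

We work in the setting of \cite{sopenko2024}. A {\it fermionic spin system} consists of a uniformly locally finite set of sites in $\RR^2$, each carrying an even number of Majorana modes. The modes form an orthonormal basis of a Hilbert space $\cK$, and $J$ is the complex conjugation in this basis. The $C^*$-algebra of observables $\fA$ is generated by odd elements $c(v)$, linear in $v \in \cK$, with $c(v)^* = c(Jv)$ and $\{c(v)^*, c(v')\} = \langle v, v' \rangle$. Tensor products of algebras, states and many-body Hilbert spaces are $\ZZ/2$-graded.

For $X \subset \RR^2$, let $\Pi_X$ be the projection onto the modes in $X$, and let $\fA_X$ be the subalgebra they generate. An operator $u$ on $\cK$ is {\it supported on $X$} if $u = \Pi_X u \Pi_X$, and {\it real} if it commutes with $J$. A real unitary $u$ defines the Bogolyubov automorphism $\alpha_u(c(v)) = c(uv)$. An {\it automorphism on $X$} is a graded automorphism of $\fA_X$, extended by the identity on the remaining modes. We write $\|\cdot\|_2$ for the Hilbert-Schmidt norm, and $u \equiv u'$ if $u - u'$ is Hilbert-Schmidt.

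All cones that appear in the same argument have a common apex, so a cone is specified by an arc of directions.\footnote{If a site lies on a boundary half-line, as may happen for auxiliary sites, we count it with the cone that follows counterclockwise. A site at the apex is assigned an arbitrary direction.} Two cones are {\it separated} if their arcs have disjoint closures.

\subsection{Quasi-free states} \label{ssec:quasifree}

A {\it basis projection} is an orthogonal projection $P$ on $\cK$ with $JPJ = 1 - P =: P^{\perp}$. It determines a pure quasi-free state $\Phi_P$ with $\Phi_P(c(v)^* c(v')) = \langle v, P v' \rangle$. Its GNS space $\cH$ is the Fock space over $P\cK$ with vacuum $\Omega$. On this space, $c(Pv)$ creates a particle and $c(P^{\perp} v)$ annihilates one.

We call a bounded self-adjoint operator $h$ on $\cK$ {\it admissible} if $JhJ = -h$ and $[P,h] \equiv 0$. Its normal-ordered second quantization $\hat{h}$ is essentially self-adjoint on the space $\cH_{\rm fin} \subset \cH$ of vectors with finitely many particles. We use the following standard facts \cite{araki1971, lundberg, araki1987, ottesen}.

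\begin{itemize}
\item[(F1)] $e^{i \hat{h}} c(v) e^{-i \hat{h}} = c(e^{ih} v)$. If $h$ has finite rank, then $\hat{h} = \frac12 \sum_j c(h v_j) c(v_j)^* + \frac12 \Tr(Ph)$ for an orthonormal basis $\{v_j\}$ of its range.

\item[(F2)] For $\psi \in \cH_{\rm fin}$, we have $\|\hat{h} \psi\| \leq C_{\psi} (\|h\| + \|[P,h]\|_2)$. If $h_n \to h$ strongly and $\|[P, h_n - h]\|_2 \to 0$, then $\hat{h}_n \to \hat{h}$ pointwise on $\cH_{\rm fin}$, and hence $e^{i \hat{h}_n} \to e^{i \hat{h}}$ strongly.

\item[(F3)] (Schwinger term.) If admissible $h$, $h'$ commute, then $[PhP, Ph'P] = P h' P^{\perp} h P - P h P^{\perp} h' P$ is trace-class, and
\[
e^{i \hat{h}} e^{i \hat{h}'} = e^{-\frac12 \Tr [PhP, Ph'P]} \, e^{i \hat{h}'} e^{i \hat{h}} .
\]

\item[(F4)] If $P \equiv Q$ are basis projections, then $\Phi_P$ and $\Phi_Q$ are unitarily equivalent, i.e.\ they have equivalent GNS representations.
\end{itemize}
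The last fact is needed only for Corollary \ref{cor:distinct}.

\subsection{Invertible phases}

A {\it good conical partition} consists of cones $C_0, \dots, C_n$ that tile the plane in cyclic order and pairwise separated open cones $D_0, \dots, D_n$, where $D_a$ contains the half-line between $C_a$ and $C_{a+1}$. The boundaries of the cones avoid the sites. An automorphism is {\it associated} with the partition if it equals $\alpha_C \alpha_D$, where $\alpha_C$ is a product of automorphisms on the cones $C_a$, and $\alpha_D$ is a product of automorphisms on the cones $D_a$. A {\it trivial state} is a product of even vector states of the sites, and a {\it trivial extension} of a state is its tensor product with a trivial state.

\begin{definition}[\cite{sopenko2024}]
States $\Psi_0$, $\Psi_1$ are {\it in the same phase} if every good conical partition admits trivial extensions $\tilde{\Psi}_0$, $\tilde{\Psi}_1$ and an associated automorphism $\alpha$ for which $\tilde{\Psi}_0 \circ \alpha$ and $\tilde{\Psi}_1$ are unitarily equivalent. Phases form a monoid under $\otimes$. Its unit, the {\it trivial phase}, contains the trivial states. A state $\Psi$ is {\it invertible} if $\Psi \otimes \Psi'$ is in the trivial phase for some $\Psi'$.
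\end{definition}

Let $\Psi$ be in the trivial phase, and take a good conical partition with $n = 2$. By definition, a trivial extension $\tilde{\Psi}$ is unitarily equivalent to $\Psi_0 \circ \alpha_C \alpha_D$ with $\Psi_0$ trivial. The state $\Psi_0 \circ \alpha_C$ is a product of pure even states on $C_0$, $C_1$, $C_2$. Let $(\cH_a, \pi_a)$ be their GNS representations, let $(\tilde{\cH}, \pi)$ be that of $\tilde{\Psi}$, and set $\beta = \alpha_D^{-1}$. Then\footnote{If the automorphism is put on the other side, so that $\tilde{\Psi} \circ \alpha$ is equivalent to $\Psi_0$, the same conclusion holds. Use the partition whose six tiles are the $D_a$ and the gaps between them, with thin overlap cones. Let $\beta$ consist of the factors of $\alpha$ on the $D_a$. Each of the other factors acts within a single $C_a$.}
\beq \label{eq:factorization}
(\tilde{\cH}, \pi \circ \beta) \cong (\cH_0, \pi_0) \otimes (\cH_1, \pi_1) \otimes (\cH_2, \pi_2),
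\eeq
where $\beta$ is a product of automorphisms on $D_0$, $D_1$, $D_2$. We denote the parity operator of $\cH_a$ by $\Theta_a$. If $\tilde{\Psi}$ is even, the parity of $\tilde{\cH}$ is $\pm \Theta_0 \Theta_1 \Theta_2$ by irreducibility. We make the sign positive by reversing the grading of $\cH_2$ if necessary.

\subsection{Decay between cones}

The next lemma is immediate when the matrix elements of $P$ decay rapidly. We include it so that no such assumption is needed.

\begin{lemma} \label{lma:decay}
If $\Phi_P$ is invertible, then $\Pi_Y P \Pi_X \equiv 0$ for any separated cones $X$, $Y$.
\end{lemma}

\begin{proof}
Let $\Phi_P \otimes \Psi'$ be in the trivial phase. Apply Eq.~(\ref{eq:factorization}) to it, with a partition such that $X \subset C_0$, $Y \subset C_1$, and no $D_a$ meets $X$ or $Y$. Here $\tilde{\cH} = \cH \otimes \cH'$, with $\fA$ acting on the Fock space $\cH$. Since $\beta$ fixes the modes in $X$ and $Y$, the operator $\Theta_0$ anti-commutes with the former and commutes with the latter. Fix $\psi, \psi'$ in the algebraic tensor product of $\cH_{\rm fin}$ and $\cH'$ with $\langle \psi, \Theta_0 \psi' \rangle \neq 0$.

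Let $t = \Pi_X t \Pi_Y$ be real and of finite rank, and let $h = i(t - t^*)$. By (F1), $\hat{h} - \frac12 \Tr(Ph)$ is a sum of products of a mode in $X$ and a mode in $Y$, so it anti-commutes with $\Theta_0$. Thus
\[
\Tr(Ph) \, \langle \psi, \Theta_0 \psi' \rangle = \langle \hat{h} \psi, \Theta_0 \psi' \rangle + \langle \psi, \Theta_0 \hat{h} \psi' \rangle ,
\]
and (F2) gives $|\Tr(Ph)| \leq C \|t\|_2$ with $C$ independent of $t$. The operator $R = i \Pi_Y P \Pi_X$ is real, and $\Tr(Ph) = 2 \Tr(Rt)$. Hence $\|R\|_2 \leq C/2$.
\end{proof}

\section{Twist operators} \label{sec:twist}

In this section, $P$ is any basis projection, and geometry plays no role. Fix an odd $N \geq 3$. The stack of $N$ copies has the one-particle space $\cK \otimes \CC^N$, the basis projection $P \otimes 1$, which we also denote by $P$, and the Fock space $\cH^{\otimes N}$. The cyclic permutation matrix on $\CC^N$ has the spectral decomposition
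\[
\sigma = \sum_{|k| < N/2} e^{i \theta_k} e_k, \qquad \theta_k = 2 \pi k / N \in (-\pi, \pi), \qquad \overline{e_k} = e_{-k}.
\]

By a {\it cutoff} we mean a real operator $f$ on $\cK$ with $0 \leq f \leq 1$ and $[P,f] \equiv 0$. Its {\it twist operator} is
\beq \label{eq:twist}
W(f) = e^{i \hat{h}(f)}, \qquad h(f) = \sum_{|k| < N/2} \phi_k(f) \otimes e_k, \qquad \phi_k(x) = 2 \arctan \Big( x \tan \frac{\theta_k}{2} \Big).
\eeq
Let us check that $h(f)$ is admissible. We have $J h(f) J = -h(f)$ because $\phi_{-k} = -\phi_k$. Since $\phi_k$ is analytic near $[0,1]$,
\beq \label{eq:cauchy}
[P, \phi_k(f)] = \frac{1}{2 \pi i} \oint \phi_k(z) \, (z-f)^{-1} [P,f] \, (z-f)^{-1} dz \equiv 0 .
\eeq
As $\phi_k(0) = 0$ and $\phi_k(1) = \theta_k$, the unitary $e^{i h(f)}$ is the identity where $f = 0$ and is $\sigma$ where $f = 1$. The particular interpolation $\phi_k$ is chosen for the sake of the following lemma.

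\begin{lemma} \label{lma:positivity}
Let $f$ be a cutoff, and let $p_n$ be even finite-rank projections on $\cH$ that converge strongly to $1$. Then $\Tr (p_n^{\otimes N} W(f)) \neq 0$ for large $n$.
\end{lemma}

\begin{proof}
For an even finite-rank operator $\rho \geq 0$ on $\cH$, let $F(\rho) = |\Tr(\rho^{\otimes N} W(f))|$. We show that $F$ is monotone and that $F(|\Omega\rangle \langle \Omega|) > 0$. This suffices, since then
\[
F(p_n) \geq F(|p_n \Omega \rangle \langle p_n \Omega|) \longrightarrow F(|\Omega\rangle \langle \Omega|) > 0 .
\]

{\it Step 1: $F$ is monotone if $f$ has finite rank.} Choose real orthonormal eigenvectors $v_1, \dots, v_{2m}$ of $f$ whose span contains its range, with eigenvalues $x_j \in [0,1]$. The Majorana operators $\gamma_j = \sqrt{2}\, c(v_j)$ generate an algebra $\End(\cF)$, with $\cF$ a graded space of dimension $2^m$. Choose orthonormal vectors $y_k, y'_k \in \RR^N$, $0 < k < N/2$, such that $\sigma$ rotates the $k$th plane by $\theta_k$, from $y_k$ towards $y'_k$. Let $\gamma_{jk} = \sqrt{2}\, c(v_j \otimes y_k)$ and $\gamma'_{jk} = \sqrt{2}\, c(v_j \otimes y'_k)$. A rotation of this pair by an angle $\phi$ is implemented by $\cos \frac{\phi}{2} + \sin \frac{\phi}{2} \, \gamma'_{jk} \gamma_{jk}$. Therefore, by (F1) and irreducibility, $W(f)$ is a scalar multiple of
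\[
Z(x) = \prod_{j} \prod_{0 < k < N/2} \Big( 1 + x_j \tan \frac{\theta_k}{2} \; \gamma'_{jk} \gamma_{jk} \Big) \in \End(\cF)^{\otimes N} .
\]
For the same reason, $Z(1, \dots, 1)$ is a multiple of the cyclic permutation $\Sigma_{\cF}$ of $\cF^{\otimes N}$.

Let $\cE$ be the average of the automorphisms $\gamma_j \mapsto \pm \gamma_j$ of $\End(\cF)$ over independent random signs with means $\sqrt{x_j}$. It is a positive map that preserves the grading. The map $\cE^{\otimes N}$ multiplies a monomial in distinct Majorana operators by $\sqrt{x_j}$ for each copy of $\gamma_j$ in it. For fixed $j$, a product of $d$ distinct operators $\gamma_{jk}$, $\gamma'_{jk}$ equals its antisymmetrization, so it is a combination of monomials in exactly $d$ distinct copies of $\gamma_j$. Hence
\beq
Z(x) = \cE^{\otimes N} \big( Z(1, \dots, 1) \big).
\eeq

Define an even operator $\tilde{\rho}$ on $\cF$ by $\Tr(\tilde{\rho}\, b) = \Tr(\rho \, \cE(b))$ for $b \in \End(\cF)$. With a constant $C$ independent of $\rho$, we get
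\beq
F(\rho) = C \, |\Tr(\tilde{\rho}^{\otimes N} \Sigma_{\cF})| = C \Tr \tilde{\rho}^N .
\eeq
For the last equality, use a homogeneous eigenbasis $\{\xi\}$ of $\tilde{\rho}$. Only the vectors $\xi^{\otimes N}$ contribute, and $\Sigma_{\cF}$ fixes them because a cycle of odd length is an even permutation. The map $\rho \mapsto \tilde{\rho}$ is linear and positive, and $\Tr \tilde{\rho}^N$ is monotone in $\tilde{\rho} \geq 0$ by the min-max principle.

{\it Step 2: $F$ is monotone for any $f$.} Let $Q_n$ be finite-rank projections increasing to $P$. Set $E_n = Q_n + J Q_n J$ and $f_n = E_n f E_n$. These are finite-rank cutoffs, $f_n \to f$ strongly, and $[P, f_n] = E_n [P,f] E_n \to [P,f]$ in the Hilbert-Schmidt norm. By Eq.~(\ref{eq:cauchy}) and dominated convergence, $h(f_n) \to h(f)$ in the sense of (F2). Thus $W(f_n) \to W(f)$ strongly, and $F$ is a pointwise limit of monotone functions.

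{\it Step 3: $F(|\Omega\rangle \langle \Omega|) > 0$.} Let $u = e^{i h(f)}$. On $[0,1]$, the function $\phi_k$ lies between $0$ and $\theta_k$, so the real part of $e^{-i \theta_k/2} e^{i \phi_k(f)}$ is at least $\cos (\theta_k/2) > 0$. Hence $P^{\perp} u P^{\perp}$ is invertible on $\ker P$. The vector $W(f) \Omega^{\otimes N}$ is annihilated by $c(uv)$ for all $v \in \ker P$. Its non-zero component with the fewest particles is then annihilated by all $c(P^{\perp} u v)$, that is, by all annihilation operators. So this component is a multiple of $\Omega^{\otimes N}$.
\end{proof}

\section{Free fermions} \label{sec:free}

\subsection{Chern number}

Let $\Phi_P$ be invertible, and let $A_0$, $A_1$, $A_2$ be cones that tile the plane counterclockwise. The Chern number is \cite{kitaev2006, sopenko2024}
\beq \label{eq:chern}
\nu(P) = 4 \pi i \tr \, [P \Pi_{A_0} P, P \Pi_{A_1} P] .
\eeq
Here $\tr K = \sum_C \Tr (\Pi_C K \Pi_C)$, where the sum is over any finite tiling by cones for which these blocks are trace-class. Passing to a common refinement shows that the tiling does not matter. In particular, $\tr K = \Tr K$ for trace-class $K$, so Eq.~(\ref{eq:chern}) is the usual formula whenever the latter applies. Lemma \ref{lma:chern} shows that it is always defined.

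For $a \in \ZZ/3$, let $B_a$ be a thin cone around the half-line between $A_{a-1}$ and $A_a$. Let $D_a \subset A_a$ be the cone between $B_a$ and $B_{a+1}$. Cutting the plane along a half-line in the interior of each $D_a$ produces cones $C_a \supset B_a$ (see Fig.~\ref{fig:cones}). We choose the new boundaries to avoid the sites, so that $\{C_a, D_a\}$ is a good conical partition.

\begin{figure}
\centering
\begin{tikzpicture}[scale=.55]
\foreach \a in {0,1,2} {
  \filldraw[color=orange, fill=orange!10, very thick] ({12+120*\a}:4) -- (0,0) -- ({48+120*\a}:4);
  \draw[gray, very thick] (0,0) -- ({30+120*\a}:3.8);
  \draw[gray, very thick, dashed] (0,0) -- ({90+120*\a}:3.8);
  \node at ({30+120*\a}:4.7) {$B_{\a}$};
  \node at ({90+120*\a}:4.6) {$D_{\a}$};
}
\end{tikzpicture}
\caption{The cones $B_a$ are shaded and the cones $D_a$ are white. Solid gray half-lines bound $A_a \supset D_a$. Dashed half-lines bound $C_a \supset B_a$.}
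\label{fig:cones}
\end{figure}

We call a pair $(f,g)$ of operators on $\cK$ a {\it profile} if both are block-diagonal with the blocks
\beq \label{eq:profile}
\begin{array}{c|cccccc}
 & B_0 & D_0 & B_1 & D_1 & B_2 & D_2 \\ \hline
f & m_0 & 1 & m_1 & 0 & 0 & 0 \\
g & m_0 & 1 & 1 & 1 & m_2 & 0
\end{array}
\eeq
for some bounded self-adjoint $m_0$, $m_1$, $m_2$. Such $f$ and $g$ commute. The pair $(\Pi_{A_0}, \Pi_{A_0} + \Pi_{A_1})$ is an example.

\begin{lemma} \label{lma:smoothing}
There is a profile in which $f$ and $g$ are cutoffs.
\end{lemma}

\begin{proof}
For a cone $A$, the operator
\[
\tilde{\Pi}_A = P \Pi_A P + P^{\perp} \Pi_A P^{\perp} = \Pi_A - [P, [P, \Pi_A]]
\]
is real, lies between $0$ and $1$, and commutes with $P$. Let $m_0$, $m_1$ be the compressions of $\tilde{\Pi}_{A_0}$ to $B_0$, $B_1$, and let $m_2$ be the compression of $\tilde{\Pi}_{A_0 \cup A_1}$ to $B_2$. It is enough to show that $f \equiv \tilde{\Pi}_{A_0}$ and $g \equiv \tilde{\Pi}_{A_0 \cup A_1}$.

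Let $A = A_0$. Let $B'_a$ be a cone around the same half-line as $B_a$ that is separated from the complement of $B_a$. Cut $A$ and $A^c$ along the boundaries of $B'_0$ and $B'_1$. A piece of $A$ is separated from a piece of $A^c$ unless both lie in the same $B'_a$. By Lemma \ref{lma:decay},
\[
[P, \Pi_A] = \Pi_{A^c} P \Pi_A - \Pi_A P \Pi_{A^c} \equiv r_0 + r_1
\]
with $r_a$ supported on $B'_a$, and $[P, r_a] \equiv \Pi_{B_a} [P, r_a] \Pi_{B_a}$. So, up to a Hilbert-Schmidt operator, $\tilde{\Pi}_A$ differs from $\Pi_A$ only in the diagonal blocks $B_0$ and $B_1$. This means that $\tilde{\Pi}_{A_0} \equiv f$.

The same argument applies to $A = A_0 \cup A_1$ with the blocks $B_0$ and $B_2$. Its block on $B_0$ differs from $m_0$ by $\Pi_{B_0} \tilde{\Pi}_{A_1} \Pi_{B_0}$, which is Hilbert-Schmidt because $B_0$ and $A_1$ are separated.
\end{proof}

\begin{lemma} \label{lma:chern}
For every profile, $4 \pi i \tr \, [PfP, PgP]$ is defined and equals $\nu(P)$.
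\end{lemma}

\begin{proof}
For the profile of Lemma \ref{lma:smoothing}, the commutator equals $P g P^{\perp} f P - P f P^{\perp} g P$ and is trace-class. For $(\Pi_{A_0}, \Pi_{A_0} + \Pi_{A_1})$, it is the commutator in Eq.~(\ref{eq:chern}). So it is enough to show that changing one $m_a$ changes the commutator by an operator with $\tr = 0$.

Replacing $m_a$ by $m_a + u$ adds $[PuP, PzP]$, where $z = g - f$, $g - 1$, $-f$ for $a = 0, 1, 2$, respectively. In each case, $z$ is supported on $B_{a+1} \cup D_{a+1} \cup B_{a+2}$, which is separated from $C_a \supset B_a$. Write
\[
\Pi_{C_b} PuPzP \, \Pi_{C_b} = (\Pi_{C_b} P u) \, (\Pi_{B_a} P z P \Pi_{C_b}).
\]
By Lemma \ref{lma:decay}, both factors are Hilbert-Schmidt if $b \neq a$, and the second is trace-class if $b = a$. Thus the product is trace-class, and the factors can be exchanged under the trace. Summing over $b$, we get
\[
\tr (PuPzP) = \Tr \big( (\Pi_{B_a} P z P \Pi_{B_a}) \, u \big).
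\]
This is the trace of a product of two self-adjoint operators, so it is real. Hence $\tr$ takes the same value on the adjoint $PzPuP$.
\end{proof}

\subsection{Non-triviality of the phase}

\begin{theorem} \label{thm:main}
An invertible quasi-free state $\Phi_P$ with $\nu(P) \neq 0$ is not in the trivial phase.
\end{theorem}

\begin{proof}
Suppose $\Phi_P$ is in the trivial phase, and apply Eq.~(\ref{eq:factorization}) to the partition $\{C_a, D_a\}$ of Fig.~\ref{fig:cones}. After an even unitary change of basis on each auxiliary site, the trivial extension is $\Phi_{P \oplus P_1}$ with an on-site projection $P_1$. This change of basis preserves the form of Eq.~(\ref{eq:factorization}), and $P_1$ affects neither $\nu$ nor the conclusion of Lemma \ref{lma:decay}. So we may assume that Eq.~(\ref{eq:factorization}) holds for the Fock representation $(\cH, \pi)$ of $\Phi_P$ itself.

Take $(f,g)$ from Lemma \ref{lma:smoothing} and an odd $N \geq 3$. Let $W = W(f)$ and $W' = W(g)$. For $k \neq 0$, the pair $(\phi_k(f)/\theta_k, \phi_k(g)/\theta_k)$ is again a profile. By Lemma \ref{lma:chern},
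\[
-\frac12 \Tr \, [P h(f) P, P h(g) P] = -\frac{\nu(P)}{8 \pi i} \sum_{|k| < N/2} \theta_k^2 = 2 \pi i \, \frac{\nu(P)}{48} \Big( N - \frac1N \Big),
\]
where we used $\sum_k \theta_k^2 = \pi^2 (N^2 - 1)/(3N)$. Thus (F3) gives Eq.~(\ref{eq:phase}).

We now show that $W$ and $W'$ commute. Let $w$ be the Bogolyubov automorphism implemented by $W$. By Eq.~(\ref{eq:profile}), it is a product of automorphisms on the six cones, and on each $D_a$ it is the identity or the cyclic permutation of the copies. Therefore, $w$ commutes with $\beta^{\otimes N}$ and preserves each $\fA_{C_a}^{\otimes N}$. In particular, $W$ implements $w$ also in the representation $(\pi \circ \beta)^{\otimes N}$ on
\[
\cH^{\otimes N} \cong \cH_0^{\otimes N} \otimes \cH_1^{\otimes N} \otimes \cH_2^{\otimes N},
\]
in which we work from now on. Let $\cN_a \cong B(\cH_a^{\otimes N})$ be the von Neumann algebra generated by $\fA_{C_a}^{\otimes N}$. It contains $\Theta_a^{\otimes N}$, and its even elements commute with the other two algebras. Let $\Sigma \in \cN_1$ be the cyclic permutation of $\cH_1^{\otimes N}$, which is even.

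Let $U$ be one of $\Sigma$, $\Theta_0^{\otimes N}$, $\Theta_1^{\otimes N}$, $\Theta_2^{\otimes N}$. It implements the cyclic permutation or the parity on one cone $C_a$. These automorphisms commute with $w$, so $U W U^* = \lambda W$ for a scalar $\lambda$. By Lemma \ref{lma:positivity}, there are even finite-rank projections $q_a$ on $\cH_a$ such that $p = q_0 \otimes q_1 \otimes q_2$ satisfies $\Tr(p^{\otimes N} W) \neq 0$. Since $U$ commutes with $p^{\otimes N}$, we get $\lambda = 1$.

Conjugation by $W$ restricts to an automorphism of the type I factor $\cN_a$, so it is implemented there by a unitary $W_a \in \cN_a$. By the previous paragraph, every $W_a$ is even and $W_1$ commutes with $\Sigma$. By irreducibility, $W \propto W_0 W_1 W_2$. In the same way, $W' \propto W'_0 W'_1 W'_2$ with even $W'_a \in \cN_a$. Eq.~(\ref{eq:profile}) shows that $f = g$ on $C_0$, $g = 1$ on $C_1$, and $f = 0$ on $C_2$. Hence
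\[
W \propto W_0 W_1, \qquad W' \propto W_0 \, \Sigma \, W'_2 ,
\]
and these operators commute.

Comparing with Eq.~(\ref{eq:phase}), we obtain
\beq
\nu(P) \, (N^2 - 1) \in 48 N \, \ZZ \qquad \text{for all odd } N \geq 3 .
\eeq
The case $N = 3$ shows that $\nu(P)$ is an integer. As $N$ and $N^2 - 1$ are coprime, every odd $N$ divides $\nu(P)$. Thus $\nu(P) = 0$.
\end{proof}

\subsection{States with different Chern numbers}

The indices of \cite{sopenko2024} also separate states whose Chern numbers differ modulo $48$. This statement, again without the modulus, follows from the theorem.

\begin{corollary} \label{cor:distinct}
If invertible quasi-free states $\Phi_P$, $\Phi_Q$ are in the same phase, then $\nu(P) = \nu(Q)$.
\end{corollary}

\begin{proof}
The trace in Eq.~(\ref{eq:chern}) is imaginary, so conjugation by $J$ gives $\nu(P^{\perp}) = -\nu(P)$. It is enough to show that $\Phi_{P \oplus P^{\perp}}$ is in the trivial phase. Indeed, $\Phi_{Q \oplus P^{\perp}}$ is then in the trivial phase too, and Theorem \ref{thm:main} gives $\nu(Q) - \nu(P) = 0$.

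Let $T = 2P - 1$, and let $\tau_x, \tau_y, \tau_z$ be the Pauli matrices. The real unitary $u = e^{i H}$ with $H = \frac{\pi}{4} T \otimes \tau_x$ satisfies $u (T \otimes \tau_z) u^* = 1 \otimes \tau_y$. So $P \oplus P^{\perp} = u^* P_0 u$ for an on-site basis projection $P_0$.

Given any good conical partition $\{C_a, D_a\}$, surround the half-line between $C_a$ and $C_{a+1}$ by a cone separated from the complement of $D_a$, and let $G$ be the union of these cones. Set
\[
H_D = \frac{\pi}{8} (T \Pi_G + \Pi_G T) \otimes \tau_x, \qquad H_C = \frac{\pi}{8} (T \Pi_{G^c} + \Pi_{G^c} T) \otimes \tau_x .
\]
They add up to $H$ and commute with $H$, since $T^2 = 1$. Hence $u = e^{i H_C} e^{i H_D}$. By Lemma \ref{lma:decay}, $H_C \equiv \sum_a \Pi_{C_a} H_C \Pi_{C_a}$ and $H_D \equiv \sum_a \Pi_{D_a} H_D \Pi_{D_a}$. Exponentiating the right-hand sides gives real unitaries $u_C$, $u_D$ with $u \equiv u_C u_D$. By (F4), $\Phi_{P \oplus P^{\perp}}$ is unitarily equivalent to $\Phi_{P_0} \circ \alpha_{u_C} \alpha_{u_D}$, and $\alpha_{u_C} \alpha_{u_D}$ is associated with the partition. Finally, $\Phi_{P_0}$ is obtained from a trivial state by a Bogolyubov automorphism that acts within each site, and this automorphism can be absorbed into $\alpha_{u_C}$.
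\end{proof}

\end{document}
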